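\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fj}{{\mathfrak j}}

\title[Uniform denominators]{A local Hilbert theorem for uniform denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the non-negative forms with finitely many zeros near which a single
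multiplier turns all non-negative forms into sums of squares. The criterion is the
same in all degrees and dimensions where the two cones differ: at each zero, either
the Hessian has corank at most one, or it has corank two and the residual binary
quartic is not the square of a semidefinite quadric. The same criterion decides
whether the sum of squares hierarchy on a smooth compact variety is exact at a locally
bounded level. For ternary forms, the locus where uniform denominators break down has
codimension ten, and we compute the degree of its largest component. For ternary
sextics and quaternary quartics, this locus consists of sums of squares.
\end{abstract}

\maketitle

\section{Introduction}

Let $P_{n,2d}$ be the cone of non-negative forms of degree $2d$ in
$\RR[x_1,\ldots,x_n]$, and let $\Sigma_{n,2d}$ be the subcone of sums of squares
(SOS). By Hilbert's theorem \cite{Hil}, the two cones differ exactly when $n\geq 3$,
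$2d\geq 4$ and $(n,2d)\neq(3,4)$. We assume this throughout. In the two smallest
cases, Blekherman, Hauenstein, Ottem, Ranestad and Sturmfels \cite{BHORS} identified
the wall between $\Sigma_{n,2d}$ and $P_{n,2d}\backslash\Sigma_{n,2d}$ as a
Noether-Lefschetz hypersurface.

Denominators push this wall outwards. Consider the increasing sequence of cones
\[
\Sigma^{(k)}_{n,2d}\,=\,\bigl\{f\in P_{n,2d} \,:\,
(x_1^2+\cdots+x_n^2)^k f \hbox{ is SOS}\bigr\}.
\]
Their union contains all positive definite forms, by Reznick \cite{Rez95}, and for
$n=3$ it is all of $P_{3,2d}$, by Scheiderer \cite{Sch06}. However, Reznick
\cite{Rez05} also showed that no finite set of multipliers serves the whole cone. So
the gap never closes, and it accumulates on the closed cone
\[
\sU_{n,2d}\,=\,\bigcap_{k\geq 0}\,
\overline{P_{n,2d}\backslash\Sigma^{(k)}_{n,2d}}\,\,\subset\,\,\partial P_{n,2d}.
\]
We call its elements {\em unstable}. Our aim is to find them.

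The answer depends on the singularities at the real zeros. Near a zero, a non-negative
analytic function can be written in suitable coordinates as
\begin{equation}\label{eq:split}
f\,=\,w_1^2+\cdots+w_{m-c}^2+h(v_1,\ldots,v_c),
\end{equation}
where $c$ is the corank of the Hessian and $h$ vanishes to order at least four. The
quartic part $\varphi$ of $h$ is the {\em residual quartic}. Up to a linear
substitution, it is unaffected by coordinate changes and by multiplying $f$ with a
positive function. We call the zero {\em mild} if either $c\leq 1$, or $c=2$ and
$\varphi$ is not the square of a semidefinite quadratic form. Thus, for $c=2$, the
excluded quartics are those equivalent to $(x^2+y^2)^2$, $x^4$ or $0$.

\begin{theorem}\label{thm:first}
Suppose that $f\in P_{n,2d}$ has finitely many zeros in $\PP^{n-1}_\RR$. Then the
following are equivalent:
\begin{itemize}
\item[(a)] All zeros of $f$ are mild.
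\item[(b)] One cone $\Sigma^{(k)}_{n,2d}$ contains all non-negative forms near $f$,
that is, $f\notin\sU_{n,2d}$.
\item[(c)] There are non-zero forms $p_1,\ldots,p_s$ such that, for every
$g\in P_{n,2d}$ near $f$, at least one product $p_j\,g$ is SOS.
\end{itemize}
The implications {\rm (b)} $\Rightarrow$ {\rm (c)} $\Rightarrow$ {\rm (a)} hold for
all $f\in P_{n,2d}$.
\end{theorem}

For instance, the sextic $x^2y^2z^2+x^6+y^6$ has a neighborhood with a uniform
denominator, while $(x^2+y^2)^2z^2+x^6+y^6$ has none. We derive the positive half of
Theorem~\ref{thm:first} from the following statement, which is the one relevant to
polynomial optimization.

\begin{theorem}\label{thm:second}
Let $X$ be a smooth affine real variety with $X(\RR)$ compact, and let $V_D$ be the
space of polynomials of degree at most $D$ in $\RR[X]$, where $D\geq 6$. Suppose that
$f\in V_D$ is non-negative on $X(\RR)$ and has finitely many zeros there. Then these
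zeros are all mild if and only if there exists $k$ such that every $g\in V_D$ that is
near $f$ and non-negative on $X(\RR)$ is a sum of squares of elements of $V_k$.
\end{theorem}

Scheiderer's local-global principle \cite{Sch03} decides whether a single such $f$ is
SOS, but it gives no uniformity in $f$. Uniform degree bounds exist on compact smooth
curves \cite{Sch18}, and they fail in all higher dimensions \cite{Sch05}. In those
dimensions, the known degree bounds at the boundary of the cone assume a
non-degenerate Hessian; see Marshall \cite{Mar}, Nie's finite convergence theorem
\cite{Nie}, and its recent quantitative form \cite{Quant}. Theorem~\ref{thm:second}
replaces that assumption by a necessary and sufficient condition, which allows
arbitrarily large Milnor numbers. Two other recent lines of work concern different
questions, namely the rate of convergence of the hierarchy \cite{Opt}, and multipliers
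that vary with the form \cite{CP}.

Section 2 shows that, at a mild zero, the formal SOS representations of $f$ form a
bounded family modulo orthogonal matrices of power series. In Section 3 we turn this
into a degree bound. The argument is a continuity method in the spirit of Hilbert's
proof for ternary quartics, carried out over a valuation ring as in \cite{Sch18}.
Section 4 proves the converse. All zeros that are not mild lead to one obstruction,
which lives on a small circle.

Section 5 returns to the theme of \cite{BHORS} and measures the unstable locus.

\begin{theorem}\label{thm:third}
The Zariski closure of $\,\sU_{3,2d}$ has a unique component of maximal dimension.
Its general member is a curve with a quadruple point whose tangent cone is a square.
This component has codimension $10$ and degree $48(22d^2-77d+67)$, which is $1632$ for
sextics. If $2d\geq 10$ then $\sU_{n,2d}$ has codimension $10$ for every $n\geq 3$.
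\end{theorem}

One might expect the forms that need the largest denominators to lie far from the SOS
cone. In Hilbert's two smallest cases the opposite is true.

\begin{corollary}\label{cor:hilbert}
Let $(n,2d)$ be $(3,6)$ or $(4,4)$. Every compact subset of
$P_{n,2d}\backslash\Sigma_{n,2d}$ lies in one cone $\Sigma^{(k)}_{n,2d}$. All unstable
forms are SOS, and they lie on the Noether-Lefschetz hypersurface of \cite{BHORS}.
\end{corollary}

Two questions remain open. Our proofs give no explicit value for $k$, and we do not
decide the stability of forms that have infinitely many zeros, all of them mild.

\section{Sums of Squares at a Mild Zero}

In this section $f$ is a non-negative analytic germ in $m$ variables with an isolated
mild zero at the origin. We work in the ring $\sO$ of real formal power series, with
maximal ideal $\fm$. For a vector $G$ over any ring we write
$|G|^2=G\cdot G=\sum_i G_i^2$. We begin with normal forms. They belong to Arnold's
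classification \cite{AGV}, and we include the short derivation.

\begin{lemma}\label{lem:normal}
The germ $f$ has finite Milnor number. In suitable formal coordinates it takes one of
the following forms:
\begin{itemize}
\item[(A)] $|w|^2+x^{2p}$, where $p\geq 1$;
\item[(B)] $|w|^2+\varphi(x,y)+\hbox{terms of order $\geq 5$ in $x,y$}$, where the
quartic $\varphi$ is positive definite and not a square;
\item[(C)] $|w|^2+x^2y^2+\alpha(x)+\beta(y)$, where $\alpha=ax^{2p}+\cdots$ and
$\beta=by^{2q}+\cdots$ with $a,b>0$, $p\geq 2$ and $q\geq 3$.
\end{itemize}
\end{lemma}

\begin{proof}
By the {\L}ojasiewicz inequality, $f$ is bounded below by a power of the distance to
the origin. Truncating a non-constant real formal arc at high order, we see that the
restriction of $f$ to that arc is non-zero, of even order, with positive leading
coefficient. For $c\leq 1$ this gives (A).

Let $c=2$. If $\varphi$ has no real root then we are in case (B). The four complex
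roots are distinct, since otherwise $\varphi$ would be a square, so the Milnor number
is finite. If $\varphi$ has a real root then mildness gives $\varphi=x^2y^2+ax^4$ with
$a\geq 0$, after a linear substitution. The partial derivatives of $\varphi$ generate
an ideal containing $x^2y$ and $xy^3$. Hence successive coordinate changes remove all
monomials of degree $\geq 5$ that are divisible by $xy$. Restriction to the two axes
now gives (C). The derivatives with respect to $x$ and $y$ are
$x(2y^2+x^{2p-2}\cdot{\rm unit})$ and $y(2x^2+y^{2q-2}\cdot{\rm unit})$. They have no
common branch because $(p-1)(q-1)>1$.
\end{proof}

We attach to the normal form a vector $e$ of $r$ monomials, namely $e=(w,x^p)$ in case
(A) and $e=(w,xy,x^p,y^q)$ otherwise, with $p=q=2$ in case (B). Let $E$ be the ideal
they generate. Then $f\in E^2$. If $f=|G|^2$ then all entries of $G$ lie in $E$. This
follows by comparing orders of vanishing on $\{w=0\}$ and on the coordinate axes in
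it. Consider the set of leading Gram matrices
\[
\sG\,=\,\bigl\{\,Q\in\RR^{r\times r} \hbox{ positive semidefinite}\,:\,
e^TQe\equiv f \bmod \fm E^2\,\bigr\}.
\]

\begin{lemma}\label{lem:gram}
The set $\sG$ is non-empty and compact. For each $Q\in\sG$ there are independent
vectors $\ell_1,\ldots,\ell_m$ in the image of $Q$ such that any
$h_i\equiv \ell_i\cdot e \bmod \fm E$ satisfy
\begin{equation}\label{eq:minmult}
\fm\cdot\langle h_1,\ldots,h_m\rangle\,=\,\fm E.
\end{equation}
In particular, $h_1,\ldots,h_m$ is a regular sequence.
\end{lemma}

\begin{proof}
By Nakayama's Lemma, it suffices to prove (\ref{eq:minmult}) for $h_i=\ell_i\cdot e$.
In case (A) we have $\sG=\{I\}$ and we take $h=e$. In the other two cases, the products
of two entries of $e$, apart from $x^p\cdot y^q$, are distinct minimal generators of
the monomial ideal $E^2$.

In case (B), this shows that $\sG$ consists of the matrices $I\oplus Q'$, where $Q'$
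is a positive semidefinite Gram matrix of $\varphi$. These form a non-empty compact
set. The rank of $Q'$ is at least two, since $\varphi$ is not a square. Its image is a
space of binary quadrics without a common real zero, so it contains two coprime
quadrics. Two such quadrics generate all binary cubics. Together with the $w_i$, they
satisfy (\ref{eq:minmult}).

In case (C) we have $x^py^q\in\fm E^2$, and $\sG$ consists of the matrices
$I\oplus\left(\begin{smallmatrix}a&\lambda\\ \lambda&b\end{smallmatrix}\right)$ with
$\lambda^2\leq ab$. We can thus take $h=(w,\,xy,\,x^p+\gamma y^q)$ for some
$\gamma\neq 0$. The left side of (\ref{eq:minmult}) contains $x^py$ and $xy^q$, hence
also $x^{p+1}$ and $y^{q+1}$, and so it equals $\fm E$.
\end{proof}

The next result is the reason for the positive half of our theorems. By the norm of
the $N$-jet of a vector in $\sO^k$ we mean the Euclidean norm of the list of all its
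coefficients of order $\leq N$.

\begin{proposition}\label{prop:gauge}
The series $f$ is SOS in $\sO$. Moreover, there are constants $M_1,M_2,\ldots$,
depending only on $f$, with the following property. If $f=|G|^2$ with $G\in\sO^k$ and
$k\geq r$, then there is a skew-symmetric matrix $K$ over $\sO$ such that the $N$-jet
of $\,(I-K)^{-1}(I+K)\,G\,$ has norm at most $M_N$ for all $N$.
\end{proposition}

\begin{proof}
We first construct, for each $Q\in\sG$, a solution of $|G_Q|^2=f$ of the form
\[
G_Q\,=\,Q^{1/2}e+Y_1+Y_2+\cdots,\qquad Y_j\in(\fm^jE)^r.
\]
Suppose that $Y_1,\ldots,Y_{j-1}$ have been chosen so that the equation holds modulo
$\fm^jE^2$. To solve it modulo $\fm^{j+1}E^2$, we need a preimage of the error under
the linear map
\[
(\fm^jE/\fm^{j+1}E)^r\,\to\,\fm^jE^2/\fm^{j+1}E^2,\qquad
Y\,\mapsto\, 2\,(Q^{1/2}e)\cdot Y .
\]
This map of finite-dimensional spaces is surjective by (\ref{eq:minmult}). It depends
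continuously on $Q$, which ranges over a compact set, so it has a right inverse whose
norm is bounded independently of $Q$. We lift the preimage to $Y_j$ by a fixed linear
section. By induction, each jet of $G_Q$ is bounded independently of $Q$.

Now let $f=|G|^2$, and write $G\equiv Ce \bmod \fm E$ with a real
$k\times r$-matrix $C$. Then $Q=C^TC$ lies in $\sG$, and $C=PQ^{1/2}$ for a matrix $P$
with orthonormal columns. The vector $G'=PG_Q$ satisfies $|G'|^2=f$, and its jets have
the same norms as those of $G_Q$. Put $H=G'+G$ and $Y=G'-G$. We have
\[
Y\cdot H=0,\qquad Y\in(\fm E)^k,\qquad H\equiv 2Ce \bmod \fm E .
\]
We claim that the syzygy $Y$ is a combination of Koszul syzygies, that is, $Y=KH$
with $K$ skew-symmetric. This claim is invariant under replacing $(H,Y)$ by
$(SH,S^{-T}Y)$ for $S\in{\rm GL}(k,\RR)$. The row space of $C$ is the image of $Q$. So
we may assume that the first $m$ entries of $H$ are elements $h_1,\ldots,h_m$ as in
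Lemma~\ref{lem:gram}. By (\ref{eq:minmult}), each entry of $Y$ lies in
$\langle h_1,\ldots,h_m\rangle$. Subtracting Koszul syzygies, we can therefore make
the last $k-m$ entries of $Y$ zero. What remains is a syzygy of a regular sequence,
and hence a combination of Koszul syzygies. This proves the claim.

The equation $Y=KH$ says that $(I-K)G'=(I+K)G$. The matrix $I-K$ is invertible because
$K(0)$ is real and skew-symmetric.
\end{proof}

\begin{remark}
Mildness depends on the real structure. The germs $x^2y^2+x^6+y^6$ and
$(x^2+y^2)^2+2\,{\rm Re}\,(x+iy)^6$ are isomorphic over $\CC$, but only the first is
mild. For the second, $\varphi$ has a Gram matrix of rank one, and the argument for
(\ref{eq:minmult}) breaks down.
\end{remark}

\section{A Continuity Method over a Valuation Ring}

Let $X$ and $f$ be as in Theorem~\ref{thm:second}, put $A=\RR[X]$ and $m=\dim X$, and
suppose that the finite zero set $Z$ of $f$ consists of mild zeros. Let $R$ be a real
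closed field containing $\RR$. The elements of $R$ that are bounded by a real number
form a henselian valuation ring $B$. Its maximal ideal consists of the infinitesimals,
and its residue field is $\RR$. We write $A_B=A\otimes_\RR B$, and we denote the
reduction map $A_B\to A$ by a bar. For semi-algebraic geometry over $R$ we refer to
\cite{BCR}. Our goal is the following statement.

\begin{proposition}\label{prop:B}
If $g\in A_B$ is non-negative on $X(R)$ and $\bar g=f$, then $g$ is SOS in $A_B$.
\end{proposition}

We use the matrix version, due to Scherer and Hol \cite{SH}, of Schm\"udgen's theorem
\cite{Schm}: a symmetric matrix over $A$ that is positive definite at each point of the
compact set $X(\RR)$ has the form $P^TP$, for some rectangular matrix $P$ over $A$. We
call matrices of this form SOS.

\begin{lemma}\label{lem:matrix}
A symmetric matrix $Q$ over $A_B$ is SOS if $\bar Q$ is positive definite on $X(\RR)$.
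\end{lemma}

\begin{proof}
Write $Q-\bar Q=\sum_j\epsilon_jS_j$ with infinitesimals $\epsilon_j\geq 0$ and
symmetric matrices $S_j$ over $A$. Choose real $\delta,c_j>0$ such that
$\bar Q-\delta I$ and all $c_jI+S_j$ are positive definite on $X(\RR)$. Non-negative
elements of $B$ are squares, so each summand in
\[
Q\,=\,(\bar Q-\delta I)+\sum_j\epsilon_j(c_jI+S_j)
+\Bigl(\delta-\sum_j c_j\epsilon_j\Bigr)I
\]
is SOS.
\end{proof}

Fix $g$ as in Proposition~\ref{prop:B}. We reduce the problem to a finite algebra. Let
$\fj\subset A_B$ be the finitely generated ideal spanned by the elements $\partial g$,
where $\partial$ runs over the derivations of $A$. By Lemma~\ref{lem:normal}, each
$z\in Z$ is an isolated point in the closed fiber of ${\rm Spec}(A_B/\fj)$ over $B$.
Since $B$ is henselian, the local ring $S_z$ of $A_B/\fj$ at this point is finite over
$B$, and it is a direct factor of $A_B/\fj$ \cite[18.5.11]{EGA}. Let $\fc$ be the
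kernel of the surjection $A_B\to\prod_{z\in Z}S_z$. The ideal $\fc/\fj$ is generated by
an idempotent. Thus $\fc$ is finitely generated, and
\begin{equation}\label{eq:idem}
\fc\,=\,\fj+\fc^2 .
\end{equation}
The zero set of $\bar\fc$ is $Z$. In the local ring of $A_B$ at $z$, the ideal $\fc$
is generated by $m$ partial derivatives of $g$, and their reductions form a regular
sequence. Hence these derivatives form a regular sequence, and $S_z$ is flat, and thus
free, over $B$ \cite[11.3.8]{EGA}. It follows that each $\fc^i/\fc^{i+1}$ is a direct
sum of free modules over the rings $S_z$. We conclude that
\[
\sA\,=\,A_B/\fc^3
\]
is a free $B$-module of finite rank. Its maximal ideals correspond to the points of
$Z$.

\begin{lemma}\label{lem:lift}
Let $t\geq 0$ be infinitesimal. If $g+t$ is SOS in $\sA$ then it is SOS in $A_B$.
\end{lemma}

\begin{proof}
Put $g'=g+t$, and suppose that $g'-|G|^2\in\fc^3$. Append generators of $\fc^2$ to the
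vector $G$, call the result $H$, and let $J$ be the ideal generated by its entries.
Differentiating $g'-|G|^2$ shows that $\fj\subset J$, so $\fc\subset J$ by
(\ref{eq:idem}). Therefore $g'-|H|^2\in\fc^3\subset\fc J^2$. This means that
$g'=H^TQH$ for a symmetric matrix $Q\equiv I\bmod\fc$. The matrix $\bar Q$ is positive
definite on a neighborhood of $Z$ in $X(\RR)$.

The polynomial $s=|\bar H|^2$ is positive on $X(\RR)\backslash Z$. Choose a real
$\eta>0$ with $\eta s<1$ on $X(\RR)$, and set
\[
\chi\,=\,\eta\sum_{i=0}^{l-1}(1-\eta s)^i,\qquad
Q'\,=\,(1-\chi|H|^2)\,Q+\chi\, g' I .
\]
Then $H^TQ'H=g'$ and $\bar Q'=(1-\eta s)^l\,\bar Q+\chi fI$. This matrix is positive
definite wherever $\bar Q$ is. On the compact remainder of $X(\RR)$, the first summand
tends uniformly to zero as $l\to\infty$, while $\chi f\geq\eta f>0$. So
Lemma~\ref{lem:matrix} applies to $Q'$ for large $l$, and $g'$ is SOS.
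\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
If $Z$ is empty then Lemma~\ref{lem:matrix} applies. Otherwise, fix a $B$-basis $b$ of
$\sA$, written as a column vector. For $t>0$ in $R$ we define
\[
\tau(t)\,=\,\min\bigl\{\,{\rm trace}(Q)\,:\,Q\succeq 0,\,\,\,
b^TQ\,b=g+t \hbox{ in }\sA\otimes_BR\,\bigr\},
\]
where $Q$ has entries in $R$. This semidefinite program is feasible. Indeed,
$\sA\otimes_BR$ is a product of local Artin algebras. In a factor with residue field
$R$, the residue of $g+t$ is its value at a point of $X(R)$. That value is positive,
so $g+t$ is a square in this factor. In any other factor, $-1$ is a square, so every
element is SOS. The minimum is attained because the sublevel sets of the trace are
closed, bounded and semi-algebraic. The function $\tau$ is semi-algebraic and convex
on $\{t>0\}$, and hence continuous.

We claim that the values of $\tau$ have a gap. Namely, there is a real number $M$ such
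that, for all infinitesimal $t>0$,
\begin{equation}\label{eq:gap}
\tau(t)\in B\quad\hbox{implies}\quad\tau(t)\leq M .
\end{equation}
Suppose that $\tau(t)\in B$. The square root of an optimal matrix $Q$ then has entries
in $B$, so $g+t$ is SOS in $\sA$. By Lemma~\ref{lem:lift}, we have $g+t=|G|^2$ for a
vector $G$ over $A_B$, which we may pad with zeros. Its reduction satisfies
$|\bar G|^2=f$. For each $z\in Z$, Proposition~\ref{prop:gauge} provides a
skew-symmetric matrix $K_z$ over the completed local ring of $X$ at $z$.

Fix $N$ so that the map from $A$ to $\bar\sA=A/\bar\fc^{\,3}$ factors through the
$N$-jets at $Z$. Choose a skew-symmetric matrix $K$ over $A$ that has the same $N$-jet
as $K_z$ at each $z\in Z$. The determinant of $I-K$ does not vanish on $Z$, so it is a
unit in $\sA$. The Cayley transform $(I-K)^{-1}(I+K)$ is an orthogonal matrix over
$\sA$. Applying it to $G$, we obtain a vector $G'$ over $\sA$ with $|G'|^2=g+t$. Write
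$G'=Pb$ with a matrix $P$ over $B$. By Proposition~\ref{prop:gauge}, the number
${\rm trace}(\bar P^T\bar P)$ is bounded by a real constant $M-1$ that depends neither
on $t$ nor on $G$. Hence $\tau(t)\leq{\rm trace}(P^TP)\leq M$. This proves
(\ref{eq:gap}).

Next we find a starting point. By Proposition~\ref{prop:gauge}, $f$ is SOS in
$\bar\sA$. Lemma~\ref{lem:lift}, applied with $B=\RR$ and $g=f$, shows that $f$ is SOS
in $A$. We may assume $g\neq f$. Write $g-f=\sum_j\epsilon_js_j$ with $s_j\in A$ and
infinitesimals $\epsilon_j>0$. Choose real $c_j>0$ such that $c_j+s_j$ is SOS, and put
$t_0=\sum_jc_j\epsilon_j$. Then $t_0$ is a positive infinitesimal, and
$g+t_0=f+\sum_j\epsilon_j(c_j+s_j)$ is SOS in $A_B$. So $\tau(t_0)\in B$, and hence
$\tau(t_0)\leq M$.

By (\ref{eq:gap}), the function $\tau$ omits the value $M+1$ on the interval
$(0,t_0]$. The intermediate value theorem for continuous semi-algebraic functions
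gives $\tau\leq M$ on this interval. The pairs $(t,Q)$ with $0\leq t\leq t_0$,
$Q\succeq 0$, ${\rm trace}(Q)\leq M$ and $b^TQ\,b=g+t$ form a closed and bounded
semi-algebraic set. Its projection to the $t$-line is closed and contains $(0,t_0]$,
so it contains $0$. Thus $g$ is SOS in $\sA$, and Lemma~\ref{lem:lift} finishes the
proof.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{thm:first} and \ref{thm:second}]
Suppose that the zeros of $f$ are mild but no $k$ as in Theorem~\ref{thm:second}
exists. Then there are non-negative $g_\nu\in V_D$ converging to $f$ such that $g_\nu$
is not a sum of squares from $V_\nu$. Let $R$ be a non-principal ultrapower of $\RR$.
The sequence $(g_\nu)$ defines an element $g\in V_D\otimes B$ with $\bar g=f$, and $g$
is non-negative on $X(R)$. By Proposition~\ref{prop:B}, it is a sum of squares from
$V_k\otimes B$ for some $k$. Hence infinitely many $g_\nu$ are sums of squares from
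$V_k$, a contradiction.

For (a) $\Rightarrow$ (b) in Theorem~\ref{thm:first}, let $X$ be the unit sphere. We
obtain an even $k\geq d$ such that each $g\in P_{n,2d}$ near $f$ equals $\sum_ip_i^2$
on $X$, with $\deg p_i\leq k$. As $g$ is an even function, we may replace each $p_i^2$
by the sum of the squares of the even and odd parts of $p_i$. On $X$, these parts
agree with forms $p_i^+$ and $p_i^-$ of degrees $k$ and $k-1$. By homogeneity,
\[
|x|^{2k-2d}\,g\,=\,\sum_i(p_i^+)^2+|x|^2\sum_i(p_i^-)^2 ,
\]
and so $g\in\Sigma^{(k-d)}_{n,2d}$.
\end{proof}

\section{Small Circles and Real Bitangents}

The negative results in \cite{Rez05, Sch05} are proved by rescaling a fixed polynomial
that is not SOS. To reach every zero that is not mild, we use a perturbation that
becomes a square after rescaling. The obstruction appears one order later.

\begin{lemma}\label{lem:circle}
Let $f=|w|^2+h(x,y)$ be an analytic germ with $h=(x^2+y^2)^2+h_5+\cdots$, where the
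quintic form $h_5$ is not divisible by $x^2+y^2$. For a suitable constant $C$ and all
small $\epsilon>0$, the functions
\[
g_\epsilon\,=\,f-2\epsilon^2(x^2+y^2)+\epsilon^4+C\epsilon^5
\]
are non-negative on a fixed neighborhood of the origin. If $W$ is any
finite-dimensional space of analytic germs, then $g_\epsilon$ is not a sum of squares
from $W$ once $\epsilon$ is small enough.
\end{lemma}

\begin{proof}
Put $\rho=\sqrt{x^2+y^2}$. Choose $C_0$ and $\rho_0$ such that $C_0\rho_0\leq 1/2$ and
$|h-\rho^4|\leq C_0\rho^5$ for $\rho\leq\rho_0$. With $C=32C_0$ we get
\[
g_\epsilon\,\geq\,(\rho^2-\epsilon^2)^2-C_0\rho^5+32C_0\epsilon^5 .
\]
The right side is clearly non-negative for $\rho\leq 2\epsilon$. It is non-negative
for $2\epsilon\leq\rho\leq\rho_0$ because then
$(\rho^2-\epsilon^2)^2\geq\rho^4/2$.

Suppose that $g_\epsilon=|G_\epsilon|^2$ along a sequence $\epsilon\to 0$, where
$G_\epsilon$ has entries in $W$. We may assume that there are $\dim W$ entries. Since
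the $g_\epsilon$ are uniformly bounded near the origin, these entries stay in a
bounded subset of $W$. We restrict to the circle
$(x,y,w)=(\epsilon\cos\theta,\epsilon\sin\theta,0)$, on which
\[
g_\epsilon\,=\,\epsilon^5\bigl(C+h_5(\cos\theta,\sin\theta)\bigr)+O(\epsilon^6).
\]
Let $T_\epsilon$ be the Taylor polynomial of order two of $G_\epsilon$ at the origin.
On the circle we have $G_\epsilon=O(\epsilon^{5/2})$ and
$G_\epsilon-T_\epsilon=O(\epsilon^3)$. Hence
$|T_\epsilon|^2=g_\epsilon+O(\epsilon^{11/2})$ there. So
$C+h_5(\cos\theta,\sin\theta)$ is the uniform limit of the functions
$\epsilon^{-5}|T_\epsilon|^2$, which are trigonometric polynomials of degree at most
$4$. But its degree is $5$, since $x^2+y^2$ does not divide $h_5$.
\end{proof}

\begin{proof}[Proof of necessity in Theorems \ref{thm:first} and \ref{thm:second}]
The implication (b) $\Rightarrow$ (c) is trivial. Suppose that $f$ has a zero $z$ that
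is not mild. We make no assumption on the other zeros. Both (c) and the degree bound
in Theorem~\ref{thm:second} are open conditions on $f$. So it suffices to refute them
after arbitrarily small perturbations that keep $f$ non-negative. Below, $\delta$
denotes a small positive number, chosen anew at each step.

For forms, we dehomogenize and let $u=(u_1,\ldots,u_m)$ be affine coordinates centered
at $z$. We put $\psi=|u|^{2d}$ if $2d\geq 6$, and $\psi=0$ if $2d=4$. On a variety $X$,
we let $u$ be local coordinates at $z$ given by affine-linear functions, and we let
$\psi$ be the sixth power of the distance to $z$. In either setting, if $\Delta(u)$ is
a positive definite quartic form, then $z$ is the only zero of $f+\Delta+\delta\psi$.

After a linear substitution, we have $u=(v,w')$ and the quadratic part of $f$ is
$|w'|^2$. The splitting (\ref{eq:split}) can be achieved without changing the
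coordinates $v$. Here $h(v)$ is the local minimum of $f(v,\cdot)$, which is attained at
a point $w'=O(|v|^2)$. Consequently, adding $\Delta+\delta\psi$ to $f$ adds
$\Delta(v,0)$ to the residual quartic $\varphi$.

\smallskip

{\em Step 1: We may assume that $z$ is the only zero, that $c=2$, and that
$\varphi=(x^2+y^2)^2$.}
If $c=2$ then $\varphi=P^2$ for a quadratic form $P\geq 0$ in $v=(x,y)$. We take
\[
\Delta\,=\,(P+\delta|v|^2)^2-P^2+\delta|w'|^4 .
\]
The new residual quartic is the square of a definite quadric, and we normalize it by
a linear substitution in $v$.

If $c\geq 3$ then we take $\Delta$ to be small, positive definite and general. The
restriction of the new $\varphi$ to a fixed three-dimensional subspace is a smooth
positive definite ternary quartic. By a theorem of Zeuthen \cite{Zeu}, every smooth
real plane quartic has at least four real bitangents; see also \cite{PSV}. On such a
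bitangent, our quartic is the square of a definite quadric. So we can write
$v=(x,y,s)$ with $\varphi(x,y,0)=(x^2+y^2)^2$. We now add $\delta|s|^2$ to $f$. This
lowers the corank to two and replaces $h$ by
\[
\min_s\,\bigl(h(x,y,s)+\delta|s|^2\bigr)\,=\,h(x,y,0)+\hbox{terms of order}\geq 6,
\]
where the minimum is local. We regard $s$, suitably scaled, as part of $w'$.

\smallskip

{\em Step 2: We may also assume that $x^2+y^2$ does not divide $h_5$.}
Write the minimizer of $f(x,y,\cdot)$ as $w'=-q(x,y)+\cdots$, where $q$ is a vector of
quadratic forms. After Step 1, there is a constant $\kappa>0$ such that, near $z$,
\begin{equation}\label{eq:lower}
f\,\geq\,\kappa\,\bigl(|w'+q|^2+|u|^4\bigr).
\end{equation}
Since $z$ is the only zero, we may add to $f$ a small multiple of any polynomial of
admissible degree that is dominated near $z$ by the right side of (\ref{eq:lower}).
Unless we are dealing with quartic forms, we add $\delta x^5$ if necessary, and we are
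done.

For quartic forms we have $n\geq 4$, so there is a variable $w_1'$. Adding
$2\delta x^2(w_1'+q_1)+\delta^2x^4$ replaces $q_1$ by $q_1+\delta x^2$ and leaves
$\varphi$ unchanged. Hence we may assume that $x^2+y^2$ does not divide $q_1$. Adding
$\delta w_1'x^3$ then leaves $\varphi$ unchanged and replaces $h_5$ by
$h_5-\delta q_1x^3$. For small $\delta$, this is not divisible by $x^2+y^2$.

\smallskip

{\em Step 3: Conclusion.}
The functions $g_\epsilon$ in Lemma~\ref{lem:circle} differ from $f$ by quadratic
polynomials, and they converge to $f$. They are non-negative on a fixed neighborhood
of $z$, and hence everywhere for small $\epsilon$. Taking $W=V_k$ in
Lemma~\ref{lem:circle} completes the proof of Theorem~\ref{thm:second}.

Suppose that (c) holds. After composing $f$ with a rotation close to the identity, we
may assume that no $p_j$ vanishes at $z$. For some $j$, the product $p_j\,g_\epsilon$
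is SOS along a sequence $\epsilon\to 0$. Since $g_\epsilon(z)>0$, we have $p_j(z)>0$.
The germs $F/\sqrt{p_j}$, where $F$ is a form of degree $d+\frac12\deg p_j$, make up a
finite-dimensional space $W$. These $g_\epsilon$ are sums of squares from $W$, which
contradicts Lemma~\ref{lem:circle}. This completes the proof of
Theorem~\ref{thm:first}.
\end{proof}

\section{The Unstable Locus and Its Degree}

For a non-negative ternary form, a zero of corank two is a point of multiplicity at
least four, and $\varphi$ is the quartic term of the Taylor expansion. This leads to a
problem in enumerative geometry.

\begin{proof}[Proof of Theorem \ref{thm:third}]
Put $D=2d$. Let $T$ be the fourfold of pairs $(z,[P])$, where $z$ is a point in the
complex plane $\PP^2$ and $P$ is a non-zero quadratic form on the tangent space at
$z$. Thus $T$ is the bundle of lines in ${\rm Sym}^2\Omega_{\PP^2}$. Requiring the
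$4$-jet at $z$ of a form of degree $D$ to be a multiple of $P^2$ imposes $14$
independent linear conditions. The solutions form a projective bundle
$\widetilde\sY$ over $T$. Let $\sY$ be its image in the projective space of plane
curves of degree $D$. The linear system attached to $(z,[P])$ has $z$ as its only base
point, so its general member is smooth away from $z$ by Bertini's Theorem. Hence
$\widetilde\sY\to\sY$ is birational, and $\sY$ is irreducible of codimension
$14-4=10$.

Every non-negative form with a zero that is not mild lies in $\sY$. Conversely,
consider the real point of $\widetilde\sY$ given by
$(x_1^2+x_2^2)^2x_3^{D-4}+x_1^D+x_2^D$. All nearby real points give non-negative forms
with a single zero, and that zero is not mild. Since $\widetilde\sY$ is smooth, these
points are Zariski dense. By Theorem~\ref{thm:first}, the Zariski closure of
$\sU_{3,2d}$ contains $\sY$, and every unstable form outside $\sY$ has infinitely many
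real zeros. Such a form is singular along a curve, so it is divisible by the square of
a form of some degree $1\leq l\leq d$. For fixed $l$, these forms make up a cone of
dimension $\binom{l+2}{2}+\binom{D-2l+2}{2}-1$. This expression is convex in $l$. The
codimension is $4d-1\geq 11$ for $l=1$, and it is $3d(d+1)/2\geq 18$ for $l=d$. Hence
$\sY$ is the unique component of maximal dimension.

We now compute its degree. Let $H$ be the class of a line in $\PP^2$, and let $-\xi$ be
the first Chern class of the tautological line bundle on $T$. The bundle of $4$-jets
of $\sO_{\PP^2}(D)$ is isomorphic to $\sO_{\PP^2}(D-4)^{15}$, via the fourth partial
derivatives. The multiples of $P^2$ form a line subbundle of its pullback to $T$, with
first Chern class $-\zeta$, where $\zeta=2\xi-DH$. The quotient $\sE$ has rank $14$
and total Chern class
\[
c(\sE)\,=\,\frac{(1+(D-4)H)^{15}}{1-\zeta}.
\]
The degree of $\sY$ is the number of points in $T$ at which $11$ general forms become
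linearly dependent in $\sE$. As the forms generate $\sE$, this number is
\[
c_4(\sE)\,=\,\zeta^4+15(D-4)\,\zeta^3H+105(D-4)^2\,\zeta^2H^2 .
\]
The Euler sequence gives
$1/c({\rm Sym}^2\Omega_{\PP^2})=(1-H)^3/(1-2H)^6=1+9H+51H^2$. Therefore
$\xi^2H^2=1$, $\xi^3H=9$ and $\xi^4=51$. From this we get
\[
\zeta^2H^2=4,\qquad \zeta^3H=72-12D,\qquad \zeta^4=816-288D+24D^2 .
\]
We conclude that
\[
{\rm degree}(\sY)\,=\,264D^2-1848D+3216\,=\,48\,(22d^2-77d+67).
\]

Finally, let $n\geq 3$ be arbitrary and $2d\geq 10$. Forms of degree $2d$ then realize
all $10$-jets at any point, so we may count conditions on jets. Being singular at some
unspecified point is one condition. A zero of corank $c$ imposes $\binom{c+1}{2}$
further conditions on the Hessian, and non-negativity imposes $\binom{c+2}{3}$
conditions on the cubic terms. The total is $2$ for $c=1$, it is $8$ for $c=2$, and it
is at least $17$ for $c\geq 3$. By Theorem~\ref{thm:first}, an unstable form has a zero
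that is either not mild or not isolated. For $c\leq 2$ there are three possibilities:
\begin{itemize}
\item We have $c=2$ and $\varphi$ is a square. These are two more conditions.
\item We have $c=2$ and the zero is not isolated. Then $\varphi$ has a real multiple
root, and $h_5$ vanishes at that root because $h\geq 0$. These are two more
conditions.
\item We have $c=1$ and $h=0$. The coefficients of $v^3,\ldots,v^{10}$ in $h$ give
eight conditions beyond the two that define a zero of corank one.
\end{itemize}
So the codimension of $\sU_{n,2d}$ is at least $10$. Among the forms of the first
kind, those with a single zero and a definite $\varphi$ constitute a non-empty open
subset of a stratum of codimension exactly $10$. They are unstable by
Theorem~\ref{thm:first}.
\end{proof}

\begin{remark}
The Chern class computation also makes sense for $D=4$. Here $\sY$ is the variety of
squares of singular conics. Its degree is $3\cdot 2^4=48$, in agreement with our
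formula. These quartics are not unstable, because no quintic term is available for
Lemma~\ref{lem:circle}.
\end{remark}

We close with the two cones that were our starting point.

\begin{proof}[Proof of Corollary \ref{cor:hilbert}]
Let $f$ be unstable. If $f$ has infinitely many zeros then it is SOS, by Choi, Lam and
Reznick \cite{CLR}. Otherwise, by Theorem~\ref{thm:first}, it has a zero of corank at
least two. We move this zero to $(0:\cdots:0:1)$ and write $f=ax_n^2+2bx_n+c$, where
$a,b,c$ are forms in the other variables. The matrix
$\left(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\right)$ is positive semidefinite
everywhere.

For ternary sextics, we dehomogenize to get a positive semidefinite matrix of
univariate polynomials. Such a matrix is SOS \cite[\S 7]{CLR}, and hence so is $f$.
For quaternary quartics, the quadric $a$ has rank at most one. Write $a=\ell^2$. The
inequality $b^2\leq ac$ gives $b=\ell q$ for a quadric $q$, where we take $q=0$ if
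$\ell=0$. Now $f=(\ell x_n+q)^2+(c-q^2)$, and $c-q^2$ is a non-negative ternary
quartic. So $f$ is SOS by Hilbert's theorem. Thus
$\sU_{n,2d}\subset\Sigma_{n,2d}$, and the statement about compact subsets follows.

Since $\Sigma_{n,2d}$ is closed, an unstable form $f$ is a limit of positive definite
forms that are not SOS. It is also a limit of interior points of $\Sigma_{n,2d}$. The
segments between these two kinds of forms meet
$\partial\Sigma_{n,2d}\backslash\partial P_{n,2d}$. Hence $f$ lies in the closure of
this set, whose Zariski closure is the hypersurface in \cite[Theorem 1]{BHORS}.
\end{proof}

\end{document}
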